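\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{topsep=2pt, parsep=0pt, itemsep=2pt, label=\rm{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\ce}{\mathrel{\mathop:}=}

\numberwithin{equation}{section}

\begin{document}

\title[Convexity of the mass and the sharp stability threshold]{Convexity of the mass and the sharp stability threshold in a double power nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the standing waves $e^{i\omega t}\phi_\omega$ of
\begin{align*}
i\del_t u+\del_x^2u-|u|^{p-1}u+|u|^{q-1}u=0,\quad (t,x)\in\R\times\R,~1<p<q<5.
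\end{align*}
Hayashi and, independently, Kfoury, Le Coz and Tsai computed $\lim_{\omega\to0}\del_\omega\|\phi_\omega\|_{L^2}^2$ and found the stability threshold $2p+q=7$. We give a short proof of the limit formula and of the stability classification for all $\omega>0$. It rests on the observation that the mass is a strictly convex function of $\phi_\omega(0)^{q-5}$, because it is an integral of inverse square roots of concave functions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the nonlinear Schr\"odinger equation with one defocusing and one focusing power,
\begin{align}
\label{eq:1.1}
i\del_t u+\del_x^2u-|u|^{p-1}u+|u|^{q-1}u=0,\quad (t,x)\in\R\times\R,~1<p<q.
\end{align}
For every $\omega>0$ it has a standing wave $e^{i\omega t}\phi_\omega(x)$. The profile $\phi_\omega$ is the unique positive even solution of
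\begin{align}
\label{eq:1.2}
\phi''=\omega\phi+\phi^p-\phi^q
\end{align}
that vanishes at infinity, and $\phi_\omega'<0$ on $(0,\infty)$; see \cite{BL83}. The theory of Grillakis, Shatah and Strauss \cite{GSS87} reduces the question of stability to the sign of $M'(\omega)$, where
\begin{align*}
M(\omega)\ce\frac12\int_\R\phi_\omega(x)^2\,dx
\end{align*}
is the mass. Stability is understood in the orbital sense.

\begin{definition*}
The wave $e^{i\omega t}\phi_\omega$ is called \emph{stable} if to each $\eps>0$ there corresponds $\eta>0$ such that every $H^1$ solution of \eqref{eq:1.1} with $\|u(0)-\phi_\omega\|_{H^1}<\eta$ is global and obeys
\[
\sup_{t\in\R}\inf_{\theta,y\in\R}\|u(t)-e^{i\theta}\phi_\omega(\cdot-y)\|_{H^1}<\eps.
\]
A wave that is not stable is called \emph{unstable}.
\end{definition*}

Iliev and Kirchev \cite{IK93} expressed $M'(\omega)$ as an integral. With their formula, Ohta \cite{O95} showed that all the waves are unstable if $q\ge5$. For $q<5$ he obtained stability at large frequencies and, if $p+q>6$, instability at small frequencies. Maeda \cite{M08} settled the intermediate frequencies for $p\ge\frac73$, and Fukaya and Hayashi \cite{FH21} relaxed the condition $p+q>6$ to $(p+3)(q+3)>32$.

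The sharp condition is $2p+q>7$. It was found independently by Hayashi \cite{H21} and by Kfoury, Le Coz and Tsai \cite{KLT22}, in both cases by computing the limit of $M'(\omega)$ as $\omega\to0$. In \cite{H21} the limit is evaluated through hypergeometric series and a contiguous relation. The intermediate frequencies are then treated for $p\ge\frac95$, by differentiating the slope integral twice more and comparing the zeros and extrema of several auxiliary functions. In \cite{KLT22} the limit is reduced to three beta integrals, two of which cancel. The intermediate frequencies are treated there for all $p>1$: the slope integral is multiplied by an auxiliary power of the amplitude and differentiated, and the exponent is chosen so that the resulting quadratic expression has a sign.

We give a simpler proof of these results, which are the following two theorems.

\begin{theorem}
\label{thm:1.1}
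Let $1<p<q<5$. Then
\begin{align}
\label{eq:1.3}
\lim_{\omega\downarrow0}M'(\omega)
=\left\{
\begin{aligned}
&-\infty &&\text{if}~p\ge\frac73,\\
&c_{p,q}\,\frac{\Gamma\left(\frac{7-3p}{2(q-p)}\right)}{\Gamma\left(\frac{7-2p-q}{2(q-p)}\right)} &&\text{if}~p<\frac73,
\end{aligned}
\right.
\end{align}
where $1/\Gamma(0)=0$ and
$c_{p,q}=\frac{\sqrt{2\pi}}{4}\left(\frac{q+1}{p+1}\right)^{\frac{7-3p}{2(q-p)}}\frac{(p+1)^{3/2}}{q-p}$.
\end{theorem}

This is \cite[Theorem 1.1]{H21} with a small correction. The statement in the December 2021 version omits the factor $\frac14$ in $c_{p,q}$, although the computation in its Section 2 produces it. We check the constant on an example at the end of Section \ref{sec:2}.

\begin{theorem}
\label{thm:1.2}
Let $1<p<q<5$.
\begin{enumerate}
\item If $2p+q\le7$, then $e^{i\omega t}\phi_\omega$ is stable at every frequency $\omega>0$.
\item If $2p+q>7$, then for some $\omega_*>0$ the wave $e^{i\omega t}\phi_\omega$ is unstable when $0<\omega\le\omega_*$ and stable when $\omega>\omega_*$.
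\end{enumerate}
\end{theorem}

Since $p\ge\frac73$ implies $2p+q>7$, this contains Theorems 1.2 and 1.3 of \cite{H21}. The statement without the restriction $p\ge\frac95$ is due to \cite{KLT22}.

The idea is to look at the mass before differentiating it. If $z$ is a suitable constant multiple of $\phi_\omega(0)^{q-5}$, then
\begin{align*}
M=\text{const}\cdot\int_0^1\bigl(a(s)z-b(s)z^m\bigr)^{-1/2}ds,\qquad a,b>0,\quad m=\frac{5-p}{5-q}>1.
\end{align*}
The expression in parentheses is concave in $z$, so the integrand is convex. This one fact shows that $M'$ has at most one zero, that such a zero is simple, and that the limit $\omega\to0$ may be taken under the integral sign by monotone convergence. No separate argument is needed for the intermediate frequencies or for the borderline case $2p+q=7$. It remains only to evaluate the limit, and there the integrand is an exact derivative plus a single beta integrand.

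The closest earlier argument is that of \cite{KLT22}. The rescaled integral for the mass appears there, and the convexity amounts to the monotonicity of a weighted slope of the kind considered there. Our identity \eqref{eq:2.5} is a one-step form of their integration by parts. What we add is the concavity above, which replaces the search for a weight and the sign analysis of the differentiated slope. Apart from the existence of $\phi_\omega$, the only result on \eqref{eq:1.1} that we quote is the general stability criterion, Lemma \ref{lem:3.1}, on which \cite{H21,KLT22} also rely.

Section \ref{sec:2} contains the convexity lemma and the proof of Theorem \ref{thm:1.1}. Theorem \ref{thm:1.2} is deduced in Section \ref{sec:3}.

\section{Convexity and the zero frequency limit}
\label{sec:2}

From now on $1<p<q<5$. We put
\begin{align*}
\alpha=\frac{p-1}2,\quad \beta=\frac{q-1}2,\quad
h_0=\Bigl(\frac{q+1}{p+1}\Bigr)^{\frac1{\beta-\alpha}},\quad
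\kappa=\frac{2h_0^\alpha}{p+1}=\frac{2h_0^\beta}{q+1},
\end{align*}
so that $0<\alpha<\beta<2$. The first integral of \eqref{eq:1.2} is
\[
(\phi')^2=\phi^2\Bigl(\omega+\frac2{p+1}\phi^{p-1}-\frac2{q+1}\phi^{q-1}\Bigr).
\]
In terms of $v\ce\phi_\omega^2/h_0$ it reads
\begin{align*}
v'=-2v\sqrt{\omega-L(v)}\quad\text{for}~x\ge0,\qquad L(v)\ce\kappa(v^\beta-v^\alpha).
\end{align*}
Hence $r\ce v(0)$ satisfies $L(r)=\omega$, and in particular $r>1$. We take
\[
z\ce r^{\beta-2}
\]
as the parameter. Since $L(1)=0$, $L'>0$ on $[1,\infty)$ and $L(\infty)=\infty$, the map $\omega\mapsto z$ is a smooth bijection from $(0,\infty)$ onto $(0,1)$ with $z'(\omega)<0$. Moreover,
\begin{align}
\label{eq:2.1}
z\uparrow1\quad\text{and}\quad z'(\omega)\to\frac{\beta-2}{L'(1)}=-\frac{2-\beta}{\kappa(\beta-\alpha)}\qquad\text{as}~\omega\downarrow0.
\end{align}
Integrating with respect to $v$ instead of $x$, and then setting $v=rs$, we find
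\begin{align}
\label{eq:2.2}
M(\omega)=h_0\int_0^\infty v\,dx=\frac{h_0}2\int_0^r\frac{dv}{\sqrt{L(r)-L(v)}}=\frac{h_0}{2\sqrt\kappa}\,F(z),
\end{align}
where, with $m\ce\frac{2-\alpha}{2-\beta}>1$,
\begin{align*}
F(z)\ce\int_0^1D(z,s)^{-1/2}\,ds,\qquad D(z,s)\ce(1-s^\beta)z-(1-s^\alpha)z^m.
\end{align*}

\begin{lemma}
\label{lem:2.1}
The function $F$ is smooth on $(0,1)$, and $F''>0$. Furthermore,
\begin{align}
\label{eq:2.3}
\lim_{z\uparrow1}F'(z)=-\frac{H}{2(2-\beta)},
\end{align}
where
\begin{align*}
H\ce\int_0^1\frac{(2-\beta)(1-s^\beta)-(2-\alpha)(1-s^\alpha)}{(s^\alpha-s^\beta)^{3/2}}\,ds\in[-\infty,\infty).
\end{align*}
\end{lemma}

\begin{proof}
For $0<s<1$ we have $D=(1-s^\beta)(z-\rho z^m)$ with $\rho=\rho(s)\in(0,1)$. The function $(z-\rho z^m)^{-1/2}$ is smooth in $(z,\rho)\in(0,1)\times[0,1]$, and $(1-s^\beta)^{-1/2}$ is integrable. So $F$ may be differentiated under the integral sign any number of times. Because $D>0$ and $\del_z^2D<0$,
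\begin{align*}
\del_z^2\bigl(D^{-1/2}\bigr)=\tfrac34D^{-5/2}(\del_zD)^2-\tfrac12D^{-3/2}\,\del_z^2D>0.
\end{align*}
Thus $F''>0$. The same inequality says that $-\frac12D^{-3/2}\del_zD$, the integrand of $F'(z)$, increases with $z$. It is integrable for each $z\in(0,1)$, so monotone convergence gives \eqref{eq:2.3} and shows that $H$ is well defined in $[-\infty,\infty)$.
\end{proof}

Next we evaluate $H$. Let
\[
\delta\ce\frac{2-3\alpha}{2(\beta-\alpha)}=\frac{7-3p}{2(q-p)},\qquad\text{so that}\qquad
2\delta-1=\frac{2-2\alpha-\beta}{\beta-\alpha}=\frac{7-2p-q}{q-p}.
\]

\begin{proposition}
\label{prop:2.2}
If $p\ge\frac73$, then $H=-\infty$. If $p<\frac73$, then
\begin{align}
\label{eq:2.4}
H=(2\delta-1)B\bigl(\delta,\tfrac12\bigr)=2\sqrt\pi\,\frac{\Gamma(\delta)}{\Gamma(\delta-\frac12)}.
\end{align}
In both cases $H$ has the sign of $7-2p-q$.
\end{proposition}

\begin{proof}
Denote the integrand of $H$ by $f(s)$. As $s\downarrow0$ we have $f(s)\sim-(\beta-\alpha)s^{-3\alpha/2}$. Hence $H=-\infty$ if $\alpha\ge\frac23$, that is, if $p\ge\frac73$. In this case $7-2p-q<0$ as well.

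Let $\alpha<\frac23$. Differentiation gives
\begin{align*}
\frac d{ds}\frac{2s}{\sqrt{s^\alpha-s^\beta}}&=\frac{(2-\alpha)s^\alpha-(2-\beta)s^\beta}{(s^\alpha-s^\beta)^{3/2}},\\
\frac d{ds}\frac{2s^{1-\alpha}}{\sqrt{s^\alpha-s^\beta}}&=\frac{(\beta-\alpha)+(2-2\alpha-\beta)(1-s^{\beta-\alpha})}{(s^\alpha-s^\beta)^{3/2}}.
\end{align*}
Subtracting the second line from the first, we get
\begin{align}
\label{eq:2.5}
f(s)=\frac d{ds}\left[\frac{2(s-s^{1-\alpha})}{\sqrt{s^\alpha-s^\beta}}\right]+(2-2\alpha-\beta)\frac{s^{-3\alpha/2}}{\sqrt{1-s^{\beta-\alpha}}}.
\end{align}
The bracket is $O(s^{1-3\alpha/2})$ at $s=0$ and $O(\sqrt{1-s})$ at $s=1$, so it contributes nothing to $H$. The substitution $t=s^{\beta-\alpha}$ turns the integral of the last term into $(2\delta-1)B(\delta,\frac12)$. The second equality in \eqref{eq:2.4} follows from $B(\delta,\frac12)=\sqrt\pi\,\Gamma(\delta)/\Gamma(\delta+\frac12)$ and $(\delta-\frac12)/\Gamma(\delta+\frac12)=1/\Gamma(\delta-\frac12)$.
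\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
By \eqref{eq:2.1}--\eqref{eq:2.3},
\begin{align}
\label{eq:2.6}
M'(\omega)=\frac{h_0}{2\sqrt\kappa}\,F'(z)\,z'(\omega)\longrightarrow\frac{h_0\kappa^{-3/2}}{2(q-p)}\,H\qquad\text{as}~\omega\downarrow0.
\end{align}
Since $h_0\kappa^{-3/2}=\bigl(\frac{q+1}{p+1}\bigr)^\delta\bigl(\frac{p+1}2\bigr)^{3/2}$, Proposition \ref{prop:2.2} yields \eqref{eq:1.3}.
\end{proof}

\begin{remark*}
The constant can be checked directly for $(p,q)=(\frac53,\frac73)$. Let $w_-<0<w_+$ be the roots of $\omega+\frac34w-\frac35w^2$. With $w=\phi_\omega^{2/3}$ we have
\begin{align*}
M(\omega)=\frac32\int_0^{w_+}\frac{w^2\,dw}{\sqrt{\omega+\frac34w-\frac35w^2}}
=\frac{3\pi}2\sqrt{\frac53}\Bigl(\frac{75}{128}+\frac56\,\omega\Bigr)+O(\omega^{5/2}).
\end{align*}
Here the main term comes from the elementary integral over $(w_-,w_+)$, and the error from the interval $(w_-,0)$. The slope at $\omega=0$ is therefore $\frac{5\pi}4\sqrt{5/3}$. This equals $c_{p,q}\Gamma(\frac32)/\Gamma(1)$ with $c_{p,q}$ as in Theorem \ref{thm:1.1}.
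\end{remark*}

\section{Stability/instability at all frequencies}
\label{sec:3}

We quote the following criterion. Part (i) is from \cite{GSS87,IK93}. Part (ii) goes back to \cite{CP03,O11}. The version that covers all $1<p<q$ is \cite[Corollary 2 and Section 5.2]{M12}.\footnote{In \cite{M12} instability is proved for even solutions, modulo phase only. This implies instability in our sense. Indeed, if $u$ is even and $\|u-e^{i\theta}\phi_\omega(\cdot-y)\|_{H^1}<\eps$, then $\|\phi_\omega(\cdot-y)-\phi_\omega(\cdot+y)\|_{H^1}<2\eps$ by reflection, which forces $y\to0$ as $\eps\to0$.}

\begin{lemma}
\label{lem:3.1}
Let $\omega>0$.
\begin{enumerate}
\item If $M'(\omega)\ne0$, then $e^{i\omega t}\phi_\omega$ is stable exactly when $M'(\omega)>0$.
\item If $M'(\omega)=0$ and $M''(\omega)\ne0$, then $e^{i\omega t}\phi_\omega$ is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:1.2}]
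By Lemma \ref{lem:2.1} and Proposition \ref{prop:2.2}, $F'$ is strictly increasing on $(0,1)$, and its limit at $z=1$ has the sign of $2p+q-7$. Since $z'(\omega)<0$, the equality in \eqref{eq:2.6} shows that $M'(\omega)$ has the sign of $-F'(z)$.

(i) If $2p+q\le7$, then $F'<0$ on $(0,1)$. Hence $M'>0$ on $(0,\infty)$, and Lemma \ref{lem:3.1} gives stability.

(ii) If $2p+q>7$, then $F'>0$ near $z=1$. On the other hand, $D\le z$ gives $F(z)\ge z^{-1/2}\to\infty$ as $z\downarrow0$, so $F'$ also takes negative values. Thus $F'$ has exactly one zero $z_*=z(\omega_*)$. It follows that $M'<0$ on $(0,\omega_*)$, that $M'>0$ on $(\omega_*,\infty)$, and that
\begin{align*}
M'(\omega_*)=0,\qquad M''(\omega_*)=\frac{h_0}{2\sqrt\kappa}\,F''(z_*)\,z'(\omega_*)^2>0.
\end{align*}
Lemma \ref{lem:3.1} now gives instability for $0<\omega\le\omega_*$ and stability for $\omega>\omega_*$.
\end{proof}

\end{document}
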